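# Cosection localization is a Lagrangian class: arbitrary derived Artin stacks and motivic spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kiem and Park proved that the cosection localized virtual cycle of a quasi-smooth derived Deligne–Mumford stack equals, in rational Chow groups, the Oh–Thomas cycle of its degeneracy locus. We construct both classes for every finitely presented morphism of derived Artin stacks, with coefficients in the motivic sphere spectrum, and prove that they are equal. We show that this recovers the Kiem–Park theorem. We deduce its K-theoretic form, and a Fourier formula for the Oh–Thomas cycle of the degeneracy locus when the ambient stack is not quasi-smooth.

## 1. Introduction

### Known results

Let $g:M\to B$ be a finitely presented morphism of derived Artin stacks. Let $\sigma$ be a $(-1)$-shifted 1-form on $g$ that is locked to a function $w$ on $B$ (§2.4). For $B=\operatorname{Spec}\mathbb C$, locked means closed. The derived zero locus $p:X\to M$ of $\sigma$ carries a locked $(-2)$-shifted symplectic form $\theta$. Put $B(w)=w^{-1}(0)$.

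The main theorem of Kiem and Park [KP, Thm. 4.2] says that, if $g$ is **quasi-smooth** and $M$ is a **separated Deligne–Mumford (DM) stack** over $\mathbb C$, then
$$[M/B,\sigma]^{\rm vir}=[X/B,\theta]^{\rm lag}:\ A_*(B(w))_{\mathbb Q}\longrightarrow A_*(X)_{\mathbb Q}.\tag{1}$$
The left side is the cosection localized class of Kiem–Li [KL1]. The right side is the class of Oh–Thomas [OT], in Park's relative form [P1, P2]. Kiem and Park also indicate an extension to global quotients $M$, with $g$ quasi-smooth and of DM type [KP, Rem. 4.3]. To my knowledge this is the strongest comparison in the literature.

The two sides have been refined separately.

- The left side exists in K-theory [KL2] and in algebraic cobordism [KP2]. Without a cosection, it exists in motivic homotopy theory [Le, Kh1].
- The right side exists in K-theory with 2 inverted [OT, CTZ, CO].
- Lagrangian classes for constructible sheaves on oriented complex Artin stacks are announced in [KKPS]. I do not compare them with the classes below.

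### New results

We remove quasi-smoothness, the DM and separatedness hypotheses, and the restriction to rational Chow groups. We work over a field $k$ of characteristic zero, and $SH$ denotes the stable motivic homotopy category.

To any locked $(-j)$-shifted $j$-form $\alpha$ on $h:Y\to B$ we attach (Definition 2.3) an object $\Phi_\alpha\in SH(Y)$ and a morphism
$$[Y/B,\alpha]:h_!\Phi_\alpha\longrightarrow \mathbf 1_{B(w)}\qquad\text{in }SH(B).$$
For $j=1$ this is the cosection class. For a symplectic form it is the Lagrangian class. The latter needs no orientation, resolution or parity assumption, because $\Phi_\alpha$ acts as an orientation sheaf.

**Theorem A.** *Let $g:M\to B$ be any finitely presented morphism of derived Artin stacks, and let $\sigma$ be a locked $(-1)$-shifted 1-form on $g$. There is an invertible object $\Theta\in SH(M)$, depending only on $\mathbb T_{M/B}$, and there are canonical isomorphisms*
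$$\phi:p_!p^*\Theta\xrightarrow{\sim}\Phi_\sigma,\qquad \tau:p^*\Theta\xrightarrow{\sim}\Phi_\theta,$$
*compatible with base change in $B$, such that*
$$[M/B,\sigma]\circ g_!\phi=[X/B,\theta]\circ(gp)_!\tau .$$
*If $g$ is quasi-smooth, then $\Theta$ is canonically the Thom spectrum $\mathrm{Th}(\mathbb T_{M/B})$.*

The equality therefore holds in every theory represented by a motivic spectrum. Examples are integral motivic homology, G-theory, algebraic cobordism and Milnor–Witt homology.

**Theorem B.** *In the setting of [KP], and with coefficients in $H\mathbb Q$, the following hold.*

1. *For quasi-smooth $g$, the morphism $[M/B,\sigma]\circ g_!\phi$ induces $[M/B,\sigma]^{\rm vir}$.*
2. *Let $(Y/B,\theta)$ be any oriented locked $(-2)$-shifted symplectic fibration of even virtual dimension, with $Y$ separated DM. Then the orientation trivializes $\Phi_\theta\otimes H\mathbb Q$, and $[Y/B,\theta]$ induces $[Y/B,\theta]^{\rm lag}$.*
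3. *Under these identifications, Theorem A specializes to equation (1).*

We also obtain two new statements about the classical Oh–Thomas classes.

**Theorem C.** *Let $B=\operatorname{Spec}\mathbb C$, let $\sigma$ be closed, and give $X$ its canonical orientation.*

1. *If $M$ is quasi-smooth with quasi-projective truncation, then*
$$\widehat{\mathcal O}^{\rm vir}_X=\sqrt{\det\mathbb L_M}\cdot\mathcal O^{\rm vir}_{M,\sigma}\quad\text{in }G_0(X)[\tfrac12].$$
*Here $\widehat{\mathcal O}^{\rm vir}_X$ is the class of [OT, Def. 5.9] and $\mathcal O^{\rm vir}_{M,\sigma}$ is the class of [KL2].*
2. *If $M$ is separated DM and $\mathbb L_M$ has amplitude $[-2,0]$, then*
$$[X,\theta]^{\rm lag}=\mathrm{gys}_{\bar\sigma}[\mathfrak C_M].$$
*Here $\mathfrak C_M$ is the intrinsic normal cone. The map $\mathrm{gys}_{\bar\sigma}$ of §5 depends only on the complex $\mathbb T_M[1]|_{M_{\rm cl}}$ and its cosection. For $\sigma=0$ it is a Fourier isomorphism from the rational motivic Borel–Moore homology of $\mathrm T_M[1]$ onto that of $\mathrm T^*_M[-2]$.*

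Section 6 shows that closedness cannot be dropped.

### Method and credit

The object $\Phi_\alpha$ is a sheaf-theoretic exponential sum over the fibres of $\mathbb T_{Y/B}[1]$. Restricting the sum to the zero locus of the exponent gives both the Kiem–Li and the Oh–Thomas Gysin maps. In the linear case, Theorem A then amounts to changing the order of summation.

The reduction to the linear case uses the family of [KP, Lem. 4.6]. The kernel is Laumon's [La]. Proposition 3.3 is a form of Khan's cosupport property [Kh2], of which we give a direct proof. Fourier transforms were applied to virtual classes by Kinjo [Ki].

## 2. The classes

Stacks are derived higher Artin stacks, locally of finite type over $k$. Grading is cohomological. A perfect complex and its total space are denoted by the same letter. Morphisms in $SH$ are taken up to homotopy.

### 2.1 Six operations

We use the six operations on $SH$ for stacks [Kh3; Kh2, Conventions]. They satisfy base change, the projection formula, localization, Poincaré duality and homotopy invariance, and they depend only on classical truncations. Isomorphisms are detected by pullback to smooth affine charts.

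The cited construction asks for atlases with Nisnevich-local sections. This is no restriction (cf. [LMB, §6]). Given an atlas $U\to Y$, let $U_n$ classify a point $T\to Y$, a monic separable polynomial $f$ of degree $n$ over $T$, and a lift to $U$ over $\{f=0\}$. Then $\coprod_{n\ge1} U_n\to Y$ is smooth and surjective on henselian local points. Étale locally, $U_n$ is the product of a scheme with $U\times_Y\dots\times_YU$. So one can induct on the Artin level.

If $\pi:V\to S$ is a perfect complex of amplitude $\le0$, then $\pi$ is smooth and $\pi_!\mathbf 1=\mathrm{Th}(-V)$ is invertible. For a $V$-torsor $c$, homotopy invariance gives:
$$c^*\text{ is fully faithful},\qquad c_!c^*A\simeq A\otimes\mathrm{Th}(-V).\tag{2}$$
When the base is understood, $\int_Y$ denotes $!$-pushforward from $Y$ to the base.

### 2.2 The kernel

Let $\Psi\in SH(\mathbb A^1)$ be the $*$-pushforward of $\mathbf 1$ from $\mathbb A^1\setminus\{1\}$. There is a triangle $1_*1^!\mathbf 1\to\mathbf 1\to\Psi$. By Poincaré duality and homotopy invariance, its first arrow becomes an isomorphism under $\int_{\mathbb A^1}$. Hence
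$$\textstyle\int_{\mathbb A^1}\Psi=0,\qquad 0^*\Psi=\mathbf 1 .$$
For a function $f$ on a stack, put $\Psi_f=f^*\Psi$ and $\delta_f=f^*0_*\mathbf 1$. Thus $\delta_f$ is the pushforward of the unit from $\{f=0\}$. Restriction to this locus gives $\mathrm{res}:\Psi_f\to\delta_f$.

For a perfect complex $\pi:N\to S$ and a function $f$ on $N$, define
$$\Phi(N,f)=\pi_!\Psi_f\in SH(S).$$
This commutes with base change in $S$.

**Lemma 2.1.** *Let $\pi:V\to S$ be a torsor under a vector bundle, and let $f$ be affine-linear on the fibres. Then $\pi_!\Psi_f$ is supported on the closed locus where the linear part of $f$ vanishes.*

*Proof.* Away from that locus we have locally $V=S\times\mathbb A^n$, with $f$ a coordinate. Integrating in that coordinate gives zero. ∎

### 2.3 Specialization

Let $\mathrm{pr}:S\times\mathbb A^1\to S$ be the projection. For $K\in SH(S\times\mathbb A^1)$, let $K_t$ be the restriction to $S\times\{t\}$. Call $K$ *constant* if it is a pullback from $S$, and *generically constant* if its restriction to $S\times\mathbb G_m$ is a pullback from $S$. Constancy means that $\mathrm{pr}^*\mathrm{pr}_*K\to K$ is an isomorphism, so it can be checked on the smooth affine charts of $S$.

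**Lemma 2.2.** *If $K$ is generically constant, then restriction $\operatorname{Hom}(\mathrm{pr}^*A,K)\to\operatorname{Hom}(A,K_0)$ is bijective for all $A\in SH(S)$.*

*Proof.* Let $\jmath$ be the inclusion of $S\times\mathbb G_m$. The fibre of $\mathrm{pr}_*K\to K_0$ is $\mathrm{pr}_*\jmath_!\jmath^*K$. It depends only on $\jmath^*K$, and it vanishes for constant $K$ by homotopy invariance. ∎

Let $e_K:\mathrm{pr}^*K_0\to K$ be the unique morphism that restricts to the identity at $0$. Define
$$\mathrm{sp}_K=(e_K)_1:K_0\to K_1 .$$
Uniqueness of extensions gives three properties.

- **(S1)** For a morphism $u:K\to K'$ of generically constant objects, $u_1\circ\mathrm{sp}_K=\mathrm{sp}_{K'}\circ u_0$.
- **(S2)** $\mathrm{sp}$ commutes with $f^*$ and $f_!$ for morphisms $f$ of bases, and with tensoring by objects of $SH(S)$.
- **(S3)** $\mathrm{sp}_{\mathrm{pr}^*A}=\mathrm{id}_A$. If $K$ is constant, then $e_K$ and $\mathrm{sp}_K$ are isomorphisms.

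We need one special case. Let $\pi:F\to S$ be a perfect complex with zero section $0$, and let $m(v,t)=(tv,t)$ on $F\times\mathbb A^1$. Call $A\in SH(F)$ *conic* if $m_!\mathrm{pr}^*A$ is generically constant. The specialization map of $m_!\mathrm{pr}^*A$ is then a morphism
$$\epsilon_A:0_!\pi_!A\to A .$$
It is natural in $A$ by (S1). A linear map $\rho:F\to F'$ commutes with $m$, so $\rho_!A$ is conic and $\rho_!\epsilon_A=\epsilon_{\rho_!A}$ by (S2). If $f$ is homogeneous, then $\delta_f$ is conic.

### 2.4 Locked forms

We recall the following from [KP, §§2.3–2.4], [P2] and [HKR]. A finitely presented morphism $h:Y\to B$ has a deformation space $d:D_{Y/B}\to B\times\mathbb A^1$. It is an Artin stack, and its formation commutes with base change. The map $d$ is an isomorphism over $t\ne0$. Over $t=0$ it is the composite $\mathbb T_{Y/B}[1]\xrightarrow{\pi}Y\to B$.

A *locked $(-j)$-shifted $j$-form* is a $\mathbb G_m$-equivariant function $\alpha$ of weight $-j$ on $D_{Y/B}$. Over $t\neq0$ it equals $w/t^j$ for a function $w$ on $B$. Over $t=0$ it is a function $\bar\alpha$ on $\mathbb T_{Y/B}[1]$, homogeneous of degree $j$.

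For a zero section $S\to F$ we have $D_{S/F}=F\times\mathbb A^1$ and $d=m$. A homogeneous function $f$ on $F$ thus defines a locked form $f\circ\mathrm{pr}$, which we also call $f$.

The object $K_\alpha=d_!\delta_\alpha$ is generically constant. Its fibres are $(K_\alpha)_0=h_!\pi_!\delta_{\bar\alpha}$ and $(K_\alpha)_1=\delta_w=\mathbf 1_{B(w)}$.

**Definition 2.3.** Put $\Phi_\alpha=\Phi(\mathbb T_{Y/B}[1],\bar\alpha)$ and
$$[Y/B,\alpha]:\ h_!\Phi_\alpha\xrightarrow{\ h_!\pi_!\mathrm{res}\ }h_!\pi_!\delta_{\bar\alpha}\xrightarrow{\ \mathrm{sp}_{K_\alpha}\ }\delta_w .$$

By (S2), this class commutes with arbitrary base change in $B$. For a zero section it is
$$[S/F,f]=\epsilon_{\delta_f}\circ0_!\pi_!\mathrm{res}.\tag{3}$$

Now take $g$ and $\sigma$ as in Theorem A, and put $E=\mathbb T_{M/B}[1]$. We view $\bar\sigma$ both as a linear function on $E$ and as a section of $E^\vee$. The stack $X$ is the zero locus of this section. We use three geometric facts.

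**(G1)** [KP, Prop. 4.1 and its proof.] The map $X\to B$ has a locked symplectic form $\theta$ with the same function $w$, and a canonical orientation. Both are compatible with base change. The map $p$ is a Lagrangian fibration, so $p^*E^\vee\to\mathbb T_{X/B}[1]$ is a Lagrangian for $\bar\theta$.

**(G2)** [P2, Prop. 3.2.4; KP, Lem. 5.6.] Apply (G1) to the zero section $M\to E$ with the locked form $\bar\sigma$. The resulting locked symplectic fibration $X\to E$ is the base change of $(M\to E\oplus E^\vee,\ q)$ along $(1,\bar\sigma):E\to E\oplus E^\vee$. Here $q$ is the evaluation pairing.

**(G3)** [KP, proof of Lem. 4.6; P2, Lem. 5.1.3.] Put $D=D_{M/B}$. The canonical map $\tilde g:M\times\mathbb A^1\to D$ satisfies $d\tilde g=g\times1$ and carries a locked 1-form $\tilde\sigma$ with these properties:

- its function is $\sigma:D\to\mathbb A^1$;
- its cosection is $\bar\sigma\circ\mathrm{pr}$ on $\mathbb T_{\tilde g}[1]=E\times\mathbb A^1$;
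- its fibre at $t=1$ is $(M\to B,\sigma)$, and its fibre at $t=0$ is $(M\to E,\bar\sigma)$.

The construction in (G3) uses neither quasi-smoothness nor the DM property. The deformation space of $\tilde g$ is the pullback of $D$ along the multiplication $(t,u)\mapsto tu$, because $\{tu=0\}$ is the pushout of $\{t=0\}$ and $\{u=0\}$ along their intersection. The form $\tilde\sigma$ is the pullback of $\sigma$. The listed properties are read off on the lines $u=1$, $u=0$, $t=1$ and $t=0$.

## 3. Gauss sums of perfect complexes

Let $(F,\partial)$ be a bounded complex of vector bundles on a classical scheme $S$. Put
$$Z_F=\{v\in F^0:\partial v=0\},\qquad V_F=[\cdots\to F^{-2}\to F^{-1}],$$
with $F^{-1}$ placed in degree $0$. The fibre sequence $V_F\to F^{\ge0}\to F$ shows that, on classical truncations, the map $c_F:Z_F\to F$ is a $V_F$-torsor.

A *strict quadratic complex* is such a complex $N$ with a 0-cocycle $q\in\operatorname{Sym}^2N^\vee$ whose polarization $\beta$ is an isomorphism of complexes $N\to N^\vee$.

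**Lemma 3.1.** *Let $(N,q)$ be a strict quadratic complex.*

1. *Restriction $\int_{N^0}\Psi_q\to\int_{Z_N}\Psi_q$ is an isomorphism. Hence $\Phi(N,q)\simeq\Phi(N^0,q)\otimes\mathrm{Th}(V_N)$.*
2. *If $\Lambda=\Lambda^\perp\subset N^0$ is a subbundle, then restriction $\Phi(N^0,q)\to\int_\Lambda\mathbf 1=\mathrm{Th}(-\Lambda)$ is an isomorphism.*

*Proof.* (1) Put $U=N^0\setminus Z_N$. On $U\times_SN^{-1}$ consider
$$f(v,b)=q(v+\partial b)=q(v)\pm\beta(\partial v,b).$$
Its linear part in $b$ is nowhere zero, so $\int\Psi_f=0$ by Lemma 2.1. The automorphism $(v,b)\mapsto(v+\partial b,b)$ identifies this integral with $\mathrm{Th}(-N^{-1})\otimes\int_U\Psi_q$. So $\int_U\Psi_q=0$. Conclude by localization and equation (2).

(2) The function $q$ is affine-linear on the fibres of $N^0\to N^0/\Lambda=\Lambda^\vee$. Its linear part over $\lambda\in\Lambda^\vee$ is $\lambda$. Apply Lemma 2.1. ∎

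**Lemma 3.2.** *Let $S$ be a classical affine scheme. Let $(N,q)$ be a perfect complex with a nondegenerate quadratic form, and let $L\to N$ be a Lagrangian, where $L$ is a given bounded complex of vector bundles. Then $(N,q)$ is equivalent to a strict quadratic complex with terms $N^i=L^i\oplus(L^{-i})^\vee$, in which $L^0=(L^0)^\perp\subset N^0$.*

*Proof.* The form $q$ and the null-homotopy of $q|_L$ define a class in $H^0(\mathsf F)$, where $\mathsf F$ is the fibre of $\operatorname{Sym}^2N^\vee\to\operatorname{Sym}^2L^\vee$. The Lagrangian condition says that its image under $\mathsf F\to\mathcal Hom(N/L,L^\vee)$ is an equivalence. Using this equivalence, represent $L\to N\to N/L$ by a degreewise split exact sequence
$$0\to L\to N\to L^\vee\to0.$$

Now $\mathsf F$ is the kernel of the surjection $\operatorname{Sym}^2N^\vee\to\operatorname{Sym}^2L^\vee$, and it surjects onto the complex $\mathcal Hom(L^\vee,L^\vee)$. Our class is represented by a cocycle whose image is homotopic to the identity. Lift the homotopy to $\mathsf F$ and subtract its coboundary. The new cocycle vanishes on $L$ and pairs $L$ perfectly with $N/L$ in each degree. It is therefore nondegenerate in each degree, and $L^0=(L^0)^\perp$. ∎

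Now let $E$ be any perfect complex on any stack $M$. Let $q$ be the pairing on $E\oplus E^\vee$, and let $\rho:E\oplus E^\vee\to E^\vee$ be the projection. Define
$$\mathcal F=\rho_!\Psi_q\in SH(E^\vee),\qquad\Theta=\textstyle\int_{E^\vee}\mathcal F=\Phi(E\oplus E^\vee,q)\in SH(M).$$

**Proposition 3.3.** *The object $\mathcal F$ is conic, $\epsilon_{\mathcal F}:0_!\Theta\to\mathcal F$ is an isomorphism, and $\Theta$ is invertible.*

*Proof.* It suffices to find, when $M$ is a classical affine scheme, some isomorphism $\mathcal F\simeq0_!T$ with $T$ invertible. Indeed, $m_!\mathrm{pr}^*0_!T=\mathrm{pr}^*0_!T$. So $m_!\mathrm{pr}^*\mathcal F$ is then constant for general $M$, and (S3) applies. Also, $\Theta$ is then locally isomorphic to $T$.

Represent $E$ by a bounded complex of vector bundles, and put $F=E^\vee$. Write $\sim$ for isomorphism up to tensoring with an invertible object pulled back from $M$. On $Z_F\times_ME^0\times_MF^{-1}$ consider
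$$f(\lambda,v,b)=\langle\lambda-\partial b,\,v\rangle .$$
Let $I\in SH(Z_F)$ be the $!$-pushforward of $\Psi_f$. We compute it in two ways, using Lemma 2.1 and (2).

Integrating first over $b$ restricts $v$ to $Z_E$, where $f=\langle\lambda,v\rangle$. Since $Z_E\to E$ is a $V_E$-torsor, this gives $I\sim c_F^*\mathcal F$.

Integrating first over $v$ restricts to $\lambda=\partial b$, where $f=0$. This gives $I\sim\partial_!\mathbf 1$ for the map $\partial:F^{-1}\to Z_F$. The base change of $0:M\to F$ along $c_F$ is the map $V_F\to Z_F$ induced by $\partial$. Moreover, $F^{-1}\to V_F$ is a torsor under a complex of amplitude $\le0$. So $\partial_!\mathbf 1\sim c_F^*0_!\mathbf 1$.

Thus $c_F^*\mathcal F\sim c_F^*0_!\mathbf 1$. Since $c_F^*$ is fully faithful, $\mathcal F\sim0_!\mathbf 1$. ∎

Let $\bar\sigma$ be a section of $E^\vee$, with zero locus $p:X\to M$. The base change of $\rho$ along $\bar\sigma$ is $\pi:E\to M$, so
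$$\bar\sigma^*\rho_!=\pi_!(1,\bar\sigma)^*.\tag{4}$$
Also $\bar\sigma^*0_!=p_!p^*$. We therefore obtain the isomorphism
$$\phi:=\bar\sigma^*\epsilon_{\mathcal F}:\ p_!p^*\Theta\xrightarrow{\sim}\Phi(E,\bar\sigma).$$

**Remark 3.4.** Suppose $E$ has amplitude $\le0$, as it does when $g$ is quasi-smooth. Then $0:M\to E^\vee$ and $p$ are closed immersions, and $\mathcal F=0_*0^*\mathcal F=0_*\mathrm{Th}(-E)$. So restriction to $E\oplus0$ identifies $\Theta$ with $\mathrm{Th}(-E)$. By (S3), $\phi^{-1}$ is then the restriction map
$$\Phi(E,\bar\sigma)\to p_*p^*\Phi(E,\bar\sigma)=p_*p^*\mathrm{Th}(-E).$$

## 4. Proof of Theorem A

Take $E=\mathbb T_{M/B}[1]$, with $\Theta$ and $\phi$ as in §3. The last assertion of the theorem is Remark 3.4.

**Step 1: the isomorphism $\tau$.** By (G3), the zero locus of $\tilde\sigma$ is $X\times\mathbb A^1$. By (G1) it carries a locked symplectic form $\tilde\theta$ over $D$, with function $\sigma$. Let $\tilde N$ be its shifted tangent complex, and put $\tilde\Phi=\Phi_{\tilde\theta}\in SH(X\times\mathbb A^1)$. By base change and (G2),
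$$\tilde\Phi_1=\Phi_\theta,\qquad\tilde\Phi_0=p^*\Theta .$$

We claim that $\tilde\Phi$ is constant. Let $S$ be a smooth affine chart of $X_{\rm cl}$, and represent $E^\vee|_S$ by a bounded complex $L$ of vector bundles. By (G1) and (G3), $\mathrm{pr}^*L$ is a Lagrangian of $\tilde N$ on $S\times\mathbb A^1$. Lemmas 3.2 and 3.1 show that $\tilde\Phi|_{S\times\mathbb A^1}$ is a tensor product of Thom spectra of the bundles $\mathrm{pr}^*L^i$, of their duals, and of inverses of these spectra. This proves the claim.

Define $\tau=\mathrm{sp}_{\tilde\Phi}:p^*\Theta\to\Phi_\theta$. It is an isomorphism by (S3). Both $\tau$ and $\phi$ commute with base change by (S2).

**Step 2: reduction to the linear case.** Apply $d_!$ to the class $[X\times\mathbb A^1/D,\tilde\theta]$, whose target is $\delta_\sigma$. We get a morphism
$$u:(gp\times1)_!\tilde\Phi\longrightarrow d_!\delta_\sigma=K_\sigma$$
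between generically constant objects of $SH(B\times\mathbb A^1)$. Classes commute with base change. So (G3) and (G2) give
$$u_1=[X/B,\theta],\qquad u_0=g_!\pi_!(1,\bar\sigma)^*[M/(E\oplus E^\vee),q].$$
By (S1) and (S2),
$$[X/B,\theta]\circ(gp)_!\tau=\mathrm{sp}_{K_\sigma}\circ u_0.\tag{5}$$

**Step 3: the linear case.** Let $\pi':E^\vee\to M$ be the projection. Apply $\rho_!$ to (3). Then use naturality of $\epsilon$ for the morphism of conic objects $\rho_!\mathrm{res}:\mathcal F\to\rho_!\delta_q$. This gives
$$\rho_![M/(E\oplus E^\vee),q]=\epsilon_{\rho_!\delta_q}\circ0_!\pi'_!(\rho_!\mathrm{res})=\rho_!\mathrm{res}\circ\epsilon_{\mathcal F}.$$
Apply $g_!\bar\sigma^*$ and use (4). We obtain $u_0=g_!\pi_!\mathrm{res}\circ g_!\phi$. Substituting in (5) gives
$$[X/B,\theta]\circ(gp)_!\tau=\mathrm{sp}_{K_\sigma}\circ g_!\pi_!\mathrm{res}\circ g_!\phi=[M/B,\sigma]\circ g_!\phi.\qquad∎$$

## 5. Comparison with the classical constructions

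In this section $k=\mathbb C$. As in [KP], stacks are 1-Artin of finite type with affine stabilizers, and DM stacks are separated. Equation (1) is not used.

Let $R$ be $H\mathbb Q$ or $KGL$. For $a:Y\to\operatorname{Spec}\mathbb C$ and $A\in SH(Y)$, put
$$H_n(Y,A)=\operatorname{Hom}(A(n)[2n],a^!R),\qquad H_n(Y)=H_n(Y,\mathbf 1).$$
These groups depend only on the $R$-module $A\otimes R$. We remove Thom twists by Thom isomorphisms.

For a scheme $Y$, the group $H_n(Y)$ is $A_n(Y)_{\mathbb Q}$ or $G_0(Y)$ respectively. This identification respects proper pushforward, smooth pullback and Gysin maps [DJK, J].

For stacks there is a cycle class map $A_n(Y)_{\mathbb Q}\to H_n(Y)$ when $R=H\mathbb Q$ (cf. [Kh1]). It sends an integral substack to its fundamental class, and it extends to Kresch's groups by homotopy invariance and projective pushforward. It respects projective pushforward, smooth pullback and Gysin maps of principal divisors. For DM stacks it is an isomorphism, since both groups agree with those of the coarse space.

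For a homogeneous function $f$ on a perfect complex $N\to S$, put $Q=\{f=0\}$. The morphism $\mathrm{res}$ induces
$$\mathrm{gys}_f:H_*(Q)\to H_*(S,\Phi(N,f)).$$
It comes from a morphism in $SH(S)$ that is compatible with base change. So it commutes with proper pushforward and smooth pullback in $S$. The class $[Y/B,\alpha]$ acts on homology as $\mathrm{gys}_{\bar\alpha}\circ\mathrm{sp}$. We identify the two factors separately.

### 5.1 Specialization

Let $\zeta\in H_{n+1}(\{\alpha=0\})$. By Poincaré duality on $\mathbb A^1$, it is a morphism $K_\alpha(n)[2n]\to\mathrm{pr}^*a_B^!R$. Its fibres at $0$ and $1$ are the Gysin pullbacks $0^!\zeta$ and $1^!\zeta$. By (S1) and (S3),
$$\mathrm{sp}(1^!\zeta)=0^!\zeta.\tag{6}$$
This relation characterizes the specialization map of [KP, Lem. 2.9]. So the two maps agree on Chow classes. They agree in G-theory for the same reason when the deformation space is a scheme.

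We also need $\mathrm{sp}(1)$ for $R=KGL$, $B$ a point and $Y_{\rm cl}$ quasi-projective. The closure $D^\circ\subset\{\alpha=0\}$ of the part over $\mathbb G_m$ is the classical deformation to the intrinsic normal cone $\mathfrak C_Y$ [KP, Rem. 2.10]. Embed $Y_{\rm cl}$ in a smooth scheme $W$. Fulton's deformation space for this embedding maps smoothly to $D^\circ$. On special fibres this map is the $T_W$-torsor $C_{Y/W}\to\mathfrak C_Y$.

The class $1$ on $\mathbb G_m$ extends to a class $\zeta$ on $D^\circ$, because the obstruction lies in $G_{-1}(C_{Y/W})=0$. Its pullback to Fulton's space agrees with the structure sheaf away from $t=0$. So $0^!\zeta$ pulls back to $[\mathcal O_{C_{Y/W}}]$. Comparing on fibre products, it pulls back to $[\mathcal O_C]$ for every scheme $C$ that is a vector bundle torsor over $\mathfrak C_Y$. By (6), $\mathrm{sp}(1)$ is therefore the structure sheaf of the cone, as used in [KL2] and [OT].

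### 5.2 Linear functions

Let $f$ be a cosection of a vector bundle $E$ on a quasi-projective scheme $S$, with zero locus $S_0$. Let $b:\tilde S\to S$ be the blow-up along $S_0$, with exceptional divisor $\Delta$. Put $E'=\ker(b^*E\twoheadrightarrow\mathcal O(-\Delta))$.

The group $H_*(Q)$ is generated by the images of $H_*(E|_{S_0})$ and $H_*(E')$. The Kiem–Li map $0^!_{E,f}$ is determined by two rules [KP, Constr. 2.1; KL2, §4; KP2].

- On classes from $E|_{S_0}$ it is the ordinary Gysin map.
- It sends the pullback to $E'$ of $\xi\in H_*(\tilde S)$ to $b_*(\nu\cdot\Delta^!\xi)$. Here $\nu=-1$ in Chow groups and $\nu=-[\mathcal O(\Delta)]$ in G-theory.

For $E=[E^{-1}\to E^0]$ one first pulls back to $E^0$. For DM stacks, in Chow groups, one descends along a projective cover by a quasi-projective scheme [KP, §2.2].

**Lemma 5.1.** *Under the identification of Remark 3.4, $\mathrm{gys}_f=0^!_{E,f}$.*

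*Proof.* The map $\mathrm{gys}_f$ commutes with proper pushforward. By (2), it is unchanged by pullback along $E^0\to E$. So we may assume that $E$ is a vector bundle on a quasi-projective scheme. The first rule follows by base change to $S_0$, where $f=0$.

For the second rule, base change to $\tilde S$ and apply (2) to $b^*E\to\mathcal O(-\Delta)$. This reduces us to $E=\mathcal O(-\Delta)$ and a class $0_*\xi$ on the zero section. Then $\mathrm{gys}_f(0_*\xi)=\gamma\cap\xi$, where
$$\gamma:p_*p^*\mathrm{Th}(-E)\simeq\Phi(E,f)\to\mathbf 1$$
is restriction to the zero section. We view $\gamma$ as an $R$-cohomology class supported on $\Delta$.

This class is pulled back from the universal divisor $B\mathbb G_m\subset[\mathbb A^1/\mathbb G_m]$. There, purity gives $\gamma=\nu'\cdot[\Delta]$ with $\nu'\in R^{0,0}(B\mathbb G_m)$. Forgetting supports means precomposing $\gamma$ with the map induced by $\mathbf 1\to\Psi$. The composite is the restriction $\int_E\mathbf 1\to\mathbf 1$ to the zero section, which is the Euler class of $E$. Thus
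$$\nu'\,c_1(\mathcal O(\Delta))=c_1(\mathcal O(-\Delta)).$$
In the universal case $c_1(\mathcal O(\Delta))$ is not a zero divisor, so $\nu'=\nu$. ∎

### 5.3 Quadratic functions

Let $N=[N^{-1}\to N^0\to N^1]$ be a strict quadratic complex on a quasi-projective scheme $S$. Let $\Lambda=\Lambda^\perp\subset N^0$ be a subbundle of rank $n$. Define $\Gamma_\Lambda:H_*(Q)\to H_*(S)$ as the following composite.

1. Pull back along $c_N$ and push forward to the quadric cone in $N^0$.
2. Specialize to the normal cone of $\Lambda$ in this quadric cone.
3. Apply the Kiem–Li map for the bundle $\Lambda^\vee$ on the total space $\Lambda$, with its tautological cosection.

If $N$ is oriented, let $\mathrm{sgn}\,\Lambda=\pm1$ be the sign of $\Lambda$. The square root Gysin map is
$$\sqrt{0^!_N}=(-1)^n\,\mathrm{sgn}\,\Lambda\cdot\kappa\cdot\Gamma_\Lambda,\tag{7}$$
where $\kappa=1$ in Chow groups and $\kappa=\sqrt{\det(\Lambda\oplus N^{-1})^\vee}$ in $G_0[\frac12]$. It is independent of $\Lambda$ and of the strict model, and it commutes with proper pushforward and smooth pullback. In Chow groups it extends to DM stacks by projective covers. See [OT, §§3–5], [KP1] and [P1]. By definition, $[Y/B,\theta]^{\rm lag}=\sqrt{0^!}\circ\mathrm{sp}$.

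**Lemma 5.2.** *There is an isomorphism $\Phi(N,q)\simeq\mathrm{Th}(N^{-1}-\Lambda^\vee)$, compatible with base change in $S$, under which $\mathrm{gys}_q=\Gamma_\Lambda$.*

*Proof.* The maps in Lemma 3.1(1) are also defined with $\delta_q$ in place of $\Psi_q$, and they commute with $\mathrm{res}$. For $\delta_q$ they induce the first step of $\Gamma_\Lambda$. So we may assume that $N=N^0$.

Apply Theorem A to the embedding $\Lambda\to N$. Since $q$ vanishes on $\Lambda$, the function $q/t$ is a locked 1-form. Its cosection is the tautological one, whose derived zero locus is $S$. The induced form $\theta$ is a function on $D_{S/N}=N\times\mathbb A^1$. It equals $q(tv)/t^2=q(v)$ for $t\neq0$, hence everywhere.

By (6), specialization for $S\to N$ is the identity on homology. So the Lagrangian class induces $\mathrm{gys}_q$. By (6) and Lemma 5.1, the cosection class induces $\Gamma_\Lambda$. Hence $\tau^{-1}$ is the required isomorphism. ∎

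**Lemma 5.3.** *Let $R=H\mathbb Q$. Let $N$ be an oriented nondegenerate quadratic complex of amplitude $[-1,1]$ and rank $-2r$ on a DM stack $S$. There is a canonical trivialization $\Phi(N,q)\otimes R\simeq R(r)[2r]$, compatible with base change, under which $\mathrm{gys}_q=\sqrt{0^!_N}$ on Chow classes.*

*Proof.* Call a trivialization *good* if the equality holds after base change to every $\mathbb C$-point of $S$.

Two trivializations differ by a locally constant function $S\to\mathbb Q^\times$. Over a point, $\sqrt{0^!_N}$ is nonzero: it sends $[\Lambda/N^{-1}]$ to $\pm1$ for any maximal isotropic $\Lambda\supset\partial N^{-1}$. So there is at most one good trivialization.

Étale locally, $N$ has a strict model with a subbundle $\Lambda=\Lambda^\perp$ [OT, Prop. 4.1]. There Lemma 5.2 and (7) give a good trivialization. These glue by uniqueness, because $H\mathbb Q$-modules satisfy étale descent and weight zero motivic cohomology vanishes in negative degrees.

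Finally, Chow's lemma and an isotropic Grassmannian give a projective surjection $S'\to S$, where $S'$ is a quasi-projective scheme carrying a strict model and a $\Lambda$. The equality holds on $S'$ by Lemma 5.2 and uniqueness. Both maps commute with pushforward, and $A_*(Q\times_SS')_{\mathbb Q}\to A_*(Q)_{\mathbb Q}$ is surjective. ∎

### 5.4 Proofs of Theorems B and C

**Theorem B(1) and B(2)** follow from (6) together with Lemmas 5.1 and 5.3.

Now suppose $M$ is DM and $E=\mathbb T_{M/B}[1]$ has amplitude $[-1,1]$. Then $p$ is affine, so $X$ is separated DM. Trivialize $\Theta\otimes H\mathbb Q$ by Lemma 5.3, using the canonical orientation of $E\oplus E^\vee$. The canonical orientation of $\tilde N$ trivializes $\tilde\Phi\otimes H\mathbb Q$ on all of $X\times\mathbb A^1$. By (S1) and (S3), $\tau$ therefore respects the trivializations at $t=0$ and $t=1$.

**Theorem B(3).** Let $g$ be quasi-smooth. The canonical orientation is the one that makes $E\oplus0$ positive [KP, proof of Lem. 4.9]. So over each point $\sqrt{0^!}[E\oplus0]=1$. The trivialization of Remark 3.4 also gives $\mathrm{gys}_q[E\oplus0]=1$, because it is defined by restriction to $E\oplus0$. The two trivializations of $\Theta\otimes H\mathbb Q$ thus coincide, and Theorem A becomes equation (1).

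**Theorem C(2).** By (6) we have $\mathrm{sp}(1)=[\mathfrak C_M]$. The isomorphism $\phi$ and the trivialization of $\Theta$ identify the target of $\mathrm{gys}_{\bar\sigma}$ with $A_*(X)_{\mathbb Q}$. These data depend only on $E|_{M_{\rm cl}}$ and $\bar\sigma$. The formula now follows from Theorems A and B(2). If $\sigma=0$, then $\mathrm{res}$ is an isomorphism, and so is $\mathrm{gys}_0$.

**Theorem C(1).** Take $R=KGL$. By Jouanolou's device there is a vector bundle torsor $J\to X_{\rm cl}$ with $J$ affine. It suffices to prove the formula after pullback to $J$.

By Lemma 3.2, $\tilde N$ has a three-term strict model on $J\times\mathbb A^1$ with a subbundle $\Lambda=\Lambda^\perp$. In this model the bundles $\Lambda$ and $\tilde N^{-1}$ are pulled back from $J$. We now have two trivializations of $\tilde\Phi\otimes R$ on $J\times\mathbb A^1$. One comes from Lemma 5.2. The other comes from $e_{\tilde\Phi}$ and Remark 3.4. By homotopy invariance, they differ by an automorphism pulled back from $J$.

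The factors in (7) are also independent of $t$. So there is a single automorphism $U$ of $G_0(J)[\frac12]$ such that
$$\sqrt{0^!_{\tilde N_t}}=U\circ\mathrm{gys}^{(t)}\qquad(t=0,1),$$
where $\mathrm{gys}^{(t)}$ is the map for $\tilde N_t$ formed with the second trivialization.

We compute $U$ at $t=0$, where $\tilde N_0=E\oplus E^\vee$ with $E=[E^{-1}\to E^0]$. For $\xi\in G_0(J)$, let $\xi_E$ be its pullback to $E\oplus0\subset Q$. By Remark 3.4, $\mathrm{gys}^{(0)}(\xi_E)=\xi$.

Next use (7) with the split model and $\Lambda=(E^0)^\vee$, whose sign is $(-1)^n$. The subbundle $E^0$ meets $\Lambda$ transversally in the zero section, where the tautological cosection vanishes. So $\Gamma_\Lambda(\xi_E)=\xi$, and $\sqrt{0^!}(\xi_E)=\sqrt{\det E}\cdot\xi$. Hence $U$ is multiplication by $\sqrt{\det E}=\sqrt{\det\mathbb L_M}$.

Finally, evaluate at $t=1$ on $\mathrm{sp}(1)$. By §5.1, $\sqrt{0^!}(\mathrm{sp}(1))=\widehat{\mathcal O}^{\rm vir}_X$. By Theorem A, §5.1 and Lemma 5.1, $\mathrm{gys}^{(1)}(\mathrm{sp}(1))=\mathcal O^{\rm vir}_{M,\sigma}$. ∎

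## 6. Consequences and examples

**Quantum Lefschetz without quasi-smoothness.** Let $s$ be a section of any perfect complex $P$ on $M$, with zero locus $Z$, and put $F=P^\vee[-1]$. By [KP, Thm. 5.2], the forms $\sigma|_Z$ and $\sigma|_F+d(s^\vee[-1])$ have the same locked symplectic zero locus. Theorem A shows that their cosection classes agree in $SH(B)$, with the twists identified by $\tau_F^{-1}\tau_Z$. This removes the quasi-smoothness, amplitude and DM hypotheses from [KP, Thm. 5.4].

**The classes are finer than their Chow versions.** Over $\mathbb C$, take $B=\mathbb G_m$ with coordinate $a$. Take $M=B\times\mathbb A^1\times\mathbb A^1[-1]$ with further coordinates $x$ and $\xi$. The forms $d(x\xi)$ and $d(ax\xi)$ both have $X_{\rm cl}=B$, and the coordinates trivialize $\Theta$. So their classes are endomorphisms of $\mathbf 1_B$.

The first class is pulled back from $\operatorname{End}(\mathbf 1_{\mathbb C})=GW(\mathbb C)=\mathbb Z$, and it equals $-1$ by Lemma 5.1. The substitution $x\mapsto ax$ acts on $\mathrm{Th}(\mathbb T_{M/B})$ by $\langle a\rangle$, so the second class is $-\langle a\rangle$. They differ in $GW(\mathbb C(a))$, although they agree in every oriented theory.

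**Closedness cannot be dropped.** Let $M=\operatorname{Spec}\mathbb C[x]/(x^n)$ with $n\ge2$, so that $\mathbb T_M=[\mathcal O\xrightarrow{nx^{n-1}}\mathcal O]$. Multiplication by $x$ is a cosection, that is, a $(-1)$-shifted 1-form. Its Kiem–Li class pushes forward to $[M]$, so it equals $n[\mathrm{pt}]$.

Its derived zero locus is given by the dg algebra $\mathbb C[x,\xi,\eta,y]$, with generators in degrees $0,-1,-1,-2$ and
$$\partial\xi=x^n,\qquad\partial\eta=x,\qquad\partial y=n\xi-nx^{n-1}\eta .$$
Replacing the generator $\xi$ by $\partial y$ shows that this algebra is quasi-isomorphic to $\mathbb C$. So $X$ is a reduced point, and its only Oh–Thomas classes are $\pm[\mathrm{pt}]$. No symplectic form and orientation on $X$ can make equation (1) hold.
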